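\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\mcC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ext}{ext}

\title{Nonmetrizable simplices of invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which compact convex sets of weight at most $\aleph_1$ occur as the set of invariant measures of a minimal homeomorphism of a compact Hausdorff space. In contrast with Downarowicz's theorem in the metrizable case, not every Choquet simplex occurs: the mean ergodic theorem imposes a countability condition, and we prove that it is the only obstruction. The answer is the same for free minimal actions of any countably infinite amenable group. Under the continuum hypothesis this describes the simplices of all minimal systems; we show that this last description is independent of ZFC.
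\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the possible shapes of the set $M_G(X)$ of invariant Radon probability measures of an action of a countable group $G$ on a compact Hausdorff space $X$. When it is nonempty this set is a Choquet simplex. For minimal homeomorphisms of metrizable spaces, there is no other restriction besides metrizability.

\begin{theorem*}[Downarowicz \cite{Dow}]
Every nonempty metrizable Choquet simplex is affinely homeomorphic to the set of invariant measures of a minimal homeomorphism of a Cantor space.
\end{theorem*}

This theorem has been reproved by other methods (see \cite{Mel}) and extended to actions of various amenable groups (see \cite{CP,CC}). On the other hand, many natural systems, such as the universal minimal flow, are not metrizable, and it is natural to ask which simplices occur once metrizability is dropped. As far as we know no description was available, even for $G=\Z$ and simplices of weight $\aleph_1$.

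The corresponding problem for ordered groups suggests an answer. Every dimension group with order unit of cardinality at most $\aleph_1$ is the $K_0$-group of a locally matricial algebra \cite{GH}, while this fails in cardinality $\aleph_2$ \cite{Weh}. One might thus expect all simplices of weight $\aleph_1$ to occur. They do not, and the missing condition is the following, where $A(Q)$ denotes the space of continuous affine real functions on $Q$.

\begin{defn*}
A Choquet simplex $Q$ \emph{has countable envelopes} if for every $f\in A(Q)$ there is a countable set $H\subseteq A(Q)$ such that $h\ge |f|$ for all $h\in H$, and
\[
\inf_{h\in H}h(x)=|f(x)|\quad\text{for every extreme point $x$ of $Q$.}
\]
\end{defn*}

Metrizable simplices and Bauer simplices have countable envelopes; in Section \ref{s:obstruction} we give a simplex of weight $\aleph_1$ which does not. Our main result is the following.

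\begin{theorem*}
Let $G$ be a countably infinite amenable group, and $Q$ a nonempty compact convex set of weight at most $\aleph_1$. The following are equivalent.
\begin{enumerate}
\item $Q$ is affinely homeomorphic to $M_G(X)$ for some free minimal action of $G$ on a zero-dimensional compact Hausdorff space $X$.
\item $Q$ is affinely homeomorphic to $M_\Gamma(X)$ for some action of some countable group $\Gamma$ on a compact Hausdorff space $X$.
\item $Q$ is a Choquet simplex with countable envelopes.
\end{enumerate}
\end{theorem*}

The simplex of a minimal action of a countable group has weight at most $2^{\aleph_0}$. So the problem is completely solved under the continuum hypothesis, and some set-theoretic assumption is needed for the solution to take this form.

\begin{theorem*}
Let $G$ be a countably infinite amenable group. Under the continuum hypothesis, the simplices of invariant measures of minimal $G$-actions on compact Hausdorff spaces are exactly the Choquet simplices of weight at most $2^{\aleph_0}$ with countable envelopes. This statement is false in the Cohen model, hence independent of ZFC.
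\end{theorem*}

We do not obtain a ZFC description of the simplices of weight larger than $\aleph_1$ which occur.

To prove the main theorem we write $Q$ as the limit of a chain of $\omega_1$ metrizable simplices, and lift this chain to a chain of Cantor systems. A factor map sends ergodic measures to ergodic measures, so only bonding maps which preserve extreme points have a chance of being lifted. Countable envelopes provide a chain with such bonding maps, and the lifting is done by the following relative form of Downarowicz's theorem.

\begin{theorem*}
Let $Y$ be a Cantor space with a free, minimal, almost finite action of $G$, let $L$ be a metrizable Choquet simplex, and let $p\colon L\to M_G(Y)$ be a continuous affine surjection mapping extreme points to extreme points. Then $p$ is induced by a factor map from a minimal Cantor system onto $Y$.
\end{theorem*}

Several ingredients come from earlier work. Lifting along a chain of length $\omega_1$ is the strategy of \cite{GH}. Countable rational subspaces of $A(Q)$ closed under Riesz decompositions are used by Melleray in \cite{Mel}; we close them under one more operation. The extension is built by substituting labelled towers and an approximate intertwining, both standard tools; for realizations of order embeddings of dimension groups by extensions of minimal homeomorphisms see Sugisaki \cite{Sug}. The independence result rests on a theorem of Kunen \cite{Kun}.

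Section \ref{s:obstruction} shows that countable envelopes are necessary. Section \ref{s:castles} collects what we need about towers, and Section \ref{s:lifting} proves the relative theorem. The main theorem is proved in Section \ref{s:aleph1}, and the last section deals with larger weights.

\section{An obstruction coming from the ergodic theorem}\label{s:obstruction}

All compact spaces are Hausdorff, all measures are Radon probability measures, and spaces of measures carry the weak$^*$ topology. We write $\ext Q$ for the set of extreme points of $Q$ and $\|\cdot\|$ for the supremum norm. Our references for Choquet theory are \cite{Alf,Phe}. We will use that a linear subspace of $A(Q)$ which contains the constants and separates points is dense, and that if $Q$ is a simplex then $A(Q)$ has the \emph{interpolation property}: whenever $f_1,f_2\le g_1,g_2$ there is $h$ with $f_1,f_2\le h\le g_1,g_2$.

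\begin{prop}\label{p:necessary}
Let a countable group $\Gamma$ act on a compact space $X$, with $M_\Gamma(X)\neq\emptyset$. Then $M_\Gamma(X)$ is a Choquet simplex with countable envelopes.
\end{prop}

\begin{proof}
That $Q=M_\Gamma(X)$ is a simplex is classical, and holds for any group \cite[Chapter 12]{Phe}. For $\varphi\in C(X)$ put $\widehat\varphi(\mu)=\int\varphi\,d\mu$; these functions are dense in $A(Q)$. Fix $f\in A(Q)$ and pick $\varphi_k\in C(X)$ with $\|f-\widehat{\varphi_k}\|\le 1/k$. Let $H$ be the countable set of all functions
\[
\mu\mapsto\int|\psi|\,d\mu+\frac1k\,,
\]
where $k\ge1$ and $\psi$ is a rational convex combination of $\Gamma$-translates of $\varphi_k$. Such a $\psi$ satisfies $\widehat\psi=\widehat{\varphi_k}$, so every element of $H$ dominates $|f|$.

Let $\mu$ be extreme. The $\Gamma$-invariant elements of $L^2(\mu)$ are then constant. The closed convex hull of the orbit of $\varphi_k$ in $L^2(\mu)$ has a unique element of least norm, which is invariant, hence equal to the constant $\widehat{\varphi_k}(\mu)$. It follows that $\inf_{h\in H}h(\mu)\le|f(\mu)|+2/k$ for every $k$.
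\end{proof}

The next example, of the kind considered by Bishop and de Leeuw \cite{BdL}, shows that this is a real restriction.

\begin{example}\label{e:bad}
Let $D$ be a discrete set of cardinality $\aleph_1$, let $D^*=D\cup\{\infty\}$ be its one-point compactification, and put $X=\{0,1\}\times D^*$. Let $\Gamma$ be the uncountable group generated by the transpositions exchanging $(0,d)$ and $(1,d)$, for $d\in D$. Then $Q=M_\Gamma(X)$ is a Choquet simplex of weight $\aleph_1$. The measures
\[
u=\delta_{(0,\infty)},\qquad v=\delta_{(1,\infty)},\qquad x_d=\tfrac12(\delta_{(0,d)}+\delta_{(1,d)})\quad(d\in D)
\]
are extreme in $Q$, and $x_d\to\frac12(u+v)$ as $d\to\infty$.

Let $f(\mu)=\mu(\{0\}\times D^*)-\mu(\{1\}\times D^*)$, so that $f(u)=1$, $f(v)=-1$ and $f(x_d)=0$. If $h\in A(Q)$ dominates $|f|$ then $h(\frac12(u+v))\ge1$, so $h(x_d)>1/2$ for all but finitely many $d$. Countably many such $h$ cannot have infimum $0$ at every $x_d$. Thus $Q$ does not have countable envelopes, and it is not the simplex of invariant measures of any action of a countable group.
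\end{example}

Here are two ways to recognize our condition. For $x$ in a simplex $Q$, denote by $\mu_x$ the unique maximal measure with barycenter $x$.

\begin{prop}\label{p:recognize}
Let $Q$ be a Choquet simplex.
\begin{enumerate}
\item If $\ext Q$ is Lindel\"of, then $Q$ has countable envelopes. This applies to metrizable simplices and to Bauer simplices.
\item $Q$ has countable envelopes if and only if $x\mapsto\int|f|\,d\mu_x$ is a Baire function for every $f\in A(Q)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $f\in A(Q)$ and let $\mathcal H=\{h\in A(Q)\colon h\ge|f|\}$. By the Choquet--Meyer theorem, $F(x)=\int|f|\,d\mu_x$ is equal to $\inf_{h\in\mathcal H}h(x)$. In particular $F$ is upper semicontinuous and coincides with $|f|$ on $\ext Q$.

For each $k$, the open sets $\{h<|f|+1/k\}$ with $h\in\mathcal H$ cover $\ext Q$. Extracting countable subcovers gives (1).

Assume that $F$ is a Baire function. For rational $c$ the open set $\{F<c\}$ is a Baire set, hence $\sigma$-compact, and so it is covered by countably many of the sets $\{h<c\}$. Thus $F$ is the infimum of countably many elements of $\mathcal H$.

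Conversely, let $H$ be a countable set as in the definition. By interpolation there is a decreasing sequence $(h_n)$ in $\mathcal H$ such that every element of $H$ dominates some $h_n$. The Baire set $\{\lim h_n\ne|f|\}$ misses $\ext Q$, so it is null for all maximal measures \cite{BdL}. Hence $F(x)=\lim\int h_n\,d\mu_x=\lim h_n(x)$ for all $x$.
\end{proof}

\section{Castles}\label{s:castles}

From now on $G$ is a countably infinite amenable group, with identity $1_G$. A \emph{Cantor system} is a free minimal action of $G$ on a Cantor space, and we write $M(Y)$ for $M_G(Y)$. Given a finite $K\subseteq G$ and $\eps>0$, a finite nonempty $S\subseteq G$ is \emph{$(K,\eps)$-invariant} if $|KS\setminus S|\le\eps|S|$.

\begin{defn}
A \emph{castle} of a Cantor system $Y$ is a finite family $(S_a,B_a)_{a\in V}$, where each \emph{shape} $S_a$ is a finite subset of $G$ containing $1_G$, each $B_a$ is a nonempty clopen set, and the \emph{levels} $sB_a$ ($a\in V$, $s\in S_a$) partition $Y$. The sets $T_a=S_aB_a$ are its \emph{towers}, and the finite sets $S_ay$ with $y\in B_a$ are its \emph{tiles}.

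The system is \emph{almost finite} if for every $(K,\eps)$ it has a castle whose shapes are all $(K,\eps)$-invariant.
\end{defn}

This is the notion of \cite{Mat,Ker}. It passes to Cantor extensions, since castles can be pulled back. For $G=\Z$, Kakutani--Rokhlin partitions show that every Cantor system is almost finite.

Say that a castle $\mcC'=(S_{a'},B_{a'})_{a'\in V'}$ \emph{refines} $\mcC=(S_a,B_a)_{a\in V}$ if every level of $\mcC'$ is contained in a level of $\mcC$, and every tile of $\mcC$ is contained in a tile of $\mcC'$. In that case we put
\[
I(a',a)=\{g\in S_{a'}\colon gB_{a'}\subseteq B_a\},\qquad c(a',a)=\frac{|I(a',a)|\,|S_a|}{|S_{a'}|}\,.
\]
Then $S_{a'}$ is the disjoint union of the sets $S_ag$, for $a\in V$ and $g\in I(a',a)$, and $c(a',a)$ is the proportion of any tile of $T_{a'}$ which lies in $T_a$. The matrices $c$ are stochastic and multiply along successive refinements. For every $\nu\in M(Y)$ we have
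\begin{equation}\label{e:masses}
\nu(T_a)=\sum_{a'\in V'}\nu(T_{a'})\,c(a',a).
\end{equation}

\begin{lemma}\label{l:nested}
An almost finite Cantor system $Y$ has a sequence of castles $\mcC_n=(S_a,B_a)_{a\in V_n}$, each refining the previous one, such that:
\begin{itemize}
\item for every $(K,\eps)$, all shapes of $\mcC_n$ are $(K,\eps)$-invariant when $n$ is large;
\item every clopen subset of $Y$ is a union of levels of $\mcC_n$ when $n$ is large.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a castle $\mcC=(S_a,B_a)_{a\in V}$, a finite set $K\ni1_G$, some $\eps>0$ and a clopen partition $\mathcal P$. It is enough to find a castle refining $\mcC$ whose shapes are $(K,\eps)$-invariant and whose levels are contained in atoms of $\mathcal P$.

Let $D$ be a finite symmetric set containing the shapes of $\mcC$, and take a castle with $(KD,\delta)$-invariant shapes. For each of its tiles $E$, let
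\[
E^*=\bigcup\{S_az\colon a\in V,\ z\in E\cap B_a\}.
\]
We have $\{y\in E\colon Dy\subseteq E\}\subseteq E^*\subseteq DE$. Hence $|E\setminus E^*|\le|D|\delta|E|$ and $|KE^*\setminus E^*|\le(|D|+1)\delta|E|$. For $\delta$ small, the sets $E^*$ are thus nonempty and satisfy $|KE^*\setminus E^*|\le\eps|E^*|$.

These sets partition $Y$, each is a union of tiles of $\mcC$, and the shape of $E^*$ is a locally constant function of the base point of $E$. Choosing a base point in each $E^*$ in a locally constant way, we obtain a castle. It remains to cut its bases into clopen pieces so that every level lies in a level of $\mcC$ and in an atom of $\mathcal P$.
\end{proof}

\begin{lemma}\label{l:statistics}
Let $(\mcC_n)$ be as in Lemma \ref{l:nested}, and fix $n$. Below, $a$ ranges over $V_n$ and $a'$ over $V_{n'}$. As $n'\to\infty$:
\begin{enumerate}
\item $\max_{a'}\min_{\nu\in M(Y)}\sum_a|c(a',a)-\nu(T_a)|\to0$;
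\item $\min_{a',a}|I(a',a)|\to\infty$;
\item for every ergodic $\nu\in M(Y)$, we have $\sum_{a'}\nu(T_{a'})\sum_a|c(a',a)-\nu(T_a)|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniform measures on tiles of $\mcC_{n'}$ can only accumulate, as $n'\to\infty$, at invariant measures. This gives (1). By minimality and compactness $\nu(T_a)$ is bounded away from $0$ on $M(Y)$, and the sizes of the shapes tend to infinity since $G$ is infinite. So (2) follows from (1).

For (3), let $E_{n'}$ be the operator which replaces a function by its average over each tile of $\mcC_{n'}$. It is a contraction of $L^1(\nu)$, and $E_{n'}1_{T_a}$ is equal to $c(a',a)$ on $T_{a'}$. For $\varphi\in C(Y)$ and $g\in G$, the functions $E_{n'}(\varphi\circ g-\varphi)$ tend to $0$ uniformly. By ergodicity, $1_{T_a}-\nu(T_a)$ is an $L^2(\nu)$-limit of finite sums of functions $\varphi\circ g-\varphi$. Hence $E_{n'}1_{T_a}\to\nu(T_a)$ in $L^1(\nu)$.
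\end{proof}

\section{Lifting affine maps to minimal extensions}\label{s:lifting}

This section is devoted to the relative theorem, whose precise statement is as follows.

\begin{theorem}\label{t:relative}
Let $Y$ be an almost finite Cantor system and $L$ a metrizable Choquet simplex. Let $p\colon L\to M(Y)$ be a continuous affine surjection such that $p(\ext L)\subseteq\ext M(Y)$. Then there exist a Cantor system $X$, a factor map $\pi\colon X\to Y$ and an affine homeomorphism $\Psi\colon L\to M(X)$ such that $\pi_*\circ\Psi=p$.
\end{theorem}

Fix $Y$, $L$, $p$ as in the statement, and castles $(\mcC_n)$ given by Lemma \ref{l:nested}. For each tower $T_a$, define $m_a\in A(L)$ by
\[
m_a(q)=p(q)(T_a).
\]
These functions are strictly positive, and $\sum_{a\in V_n}m_a=1$ for all $n$.

The hypothesis on extreme points is only used in the next lemma. It says that every point of $L$ can be approximately decomposed along the towers of $Y$, at a stage which does not depend on the point.

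\begin{lemma}\label{l:decompose}
Fix $n$, a finite nonempty set $F\subseteq A(L)$ and $\eps>0$. For all large enough $n'$, and every $q\in L$, there is a family $(q_{a'})_{a'\in V_{n'}}$ of points of $L$ such that
\begin{align}
\sum_{a\in V_n}|m_a(q_{a'})-c(a',a)|&<\eps\quad\text{for all }a'\in V_{n'},\label{e:admissible}\\
\Big|f(q)-\sum_{a'\in V_{n'}}m_{a'}(q)f(q_{a'})\Big|&<\eps\quad\text{for all }f\in F.\label{e:barycenter}
\end{align}
\end{lemma}

\begin{proof}
Call a family \emph{admissible} if it satisfies \eqref{e:admissible}. Since $p$ is onto, Lemma \ref{l:statistics}(1) shows that admissible families exist for all large $n'$; we only consider such $n'$. Define
\[
\Delta_{n'}(q)=\inf\ \max_{f\in F}\Big|f(q)-\sum_{a'\in V_{n'}}m_{a'}(q)f(q_{a'})\Big|,
\]
the infimum being over all admissible families. As an infimum of continuous functions, $\Delta_{n'}$ is upper semicontinuous.

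It is also convex. Indeed, let $q=tq^1+(1-t)q^2$, and let $(q^1_{a'})$, $(q^2_{a'})$ be admissible. The points
\[
q_{a'}=\frac{t\,m_{a'}(q^1)}{m_{a'}(q)}\,q^1_{a'}+\frac{(1-t)\,m_{a'}(q^2)}{m_{a'}(q)}\,q^2_{a'}
\]
form an admissible family, because \eqref{e:admissible} is a convex condition on each $q_{a'}$. For this family, the quantity $f(q)-\sum m_{a'}(q)f(q_{a'})$ is the convex combination, with weights $t$ and $1-t$, of the corresponding quantities for $q^1$ and $q^2$.

Next, $\Delta_{n''}\le\Delta_{n'}$ whenever $n''>n'$. Given an admissible family $(q_{a'})$, put $q_{a''}=\sum_{a'}c(a'',a')q_{a'}$ for $a''\in V_{n''}$. This family is admissible since $c(a'',a)=\sum_{a'}c(a'',a')c(a',a)$, and \eqref{e:masses} gives
\[
\sum_{a''}m_{a''}(q)f(q_{a''})=\sum_{a'}m_{a'}(q)f(q_{a'}).
\]
Consequently $\Delta=\lim\Delta_{n'}$ is a nonnegative, convex, upper semicontinuous function on $L$.

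Let $q$ be extreme, so that $p(q)$ is ergodic. Form an admissible family by taking $q_{a'}=q$ whenever this choice satisfies \eqref{e:admissible}, and making any admissible choice for the other $a'$. By Lemma \ref{l:statistics}(3) and Markov's inequality, the sum of $m_{a'}(q)$ over these other $a'$ tends to $0$. Hence $\Delta(q)=0$.

By Bauer's maximum principle, $\Delta$ vanishes identically. The increasing open sets $\{\Delta_{n'}<\eps\}$ therefore cover $L$, and one of them is equal to $L$ by compactness.
\end{proof}

We also need the theorem of Lazar and Lindenstrauss \cite{LL} that a metrizable simplex is the inverse limit of a sequence of finite-dimensional simplices with surjective affine bonding maps. Taking barycentric coordinates on one of these simplices, and lifts of its vertices, one obtains the following.

\begin{lemma}[Lazar--Lindenstrauss]\label{l:LL}
For every finite $F\subseteq A(L)$ and $\eps>0$ there are a finite set $J$, points $r_j\in L$ and nonnegative functions $g_j\in A(L)$ $(j\in J)$ such that $\sum_jg_j=1$ and $\|f-\sum_jf(r_j)g_j\|<\eps$ for all $f\in F$.
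\end{lemma}

We can now choose the towers of the extension. Let $(f_i)_{i\ge1}$ be dense in the unit ball of $A(L)$, and put $\eps_k=2^{-k}$.

\begin{lemma}\label{l:labels}
There exist integers $n_0<n_1<\cdots$ and, for each $k$:
\begin{itemize}
\item a finite set $W_k$ of \emph{labels}, with a surjection $w\mapsto\bar w$ onto $V_{n_k}$;
\item points $q_w\in L$ and nonnegative functions $e_w\in A(L)$ $(w\in W_k)$, with $\sum_{w\in W_k}e_w=1$;
\item for each $w'\in W_{k+1}$, a surjection $\sigma_{w'}\colon\bigsqcup_{a\in V_{n_k}}I(\bar w',a)\to W_k$ which sends $I(\bar w',a)$ into $\{w\colon\bar w=a\}$.
\end{itemize}
Writing $c(w',w)=|\sigma_{w'}^{-1}(w)|\,|S_{\bar w}|/|S_{\bar w'}|$, they can be chosen so that for all $k$
\begin{gather}
\sum_{a\in V_{n_k}}\Big\|m_a-\sum_{w\in W_k,\ \bar w=a}e_w\Big\|\le\eps_k,\label{e:A}\\
\Big\|f-\sum_{w'\in W_{k+1}}f(q_{w'})e_{w'}\Big\|\le\frac{\eps_k}{|W_k|}\quad\text{for all }f\in F_k,\label{e:B}\\
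\sum_{w\in W_k}|c(w',w)-e_w(q_{w'})|\le3\eps_k\quad\text{for all }w'\in W_{k+1},\label{e:C}
\end{gather}
where $F_k=\{f_1,\dots,f_{k+1}\}\cup\{e_w\colon w\in W_k\}$.
\end{lemma}

\begin{proof}
Start with $n_0=0$, $W_0=V_0$, $e_a=m_a$ and arbitrary points $q_a$. Assume that stage $k$ is built and satisfies \eqref{e:A}, and put $\delta=\eps_{k+1}/|W_k|$.

There is $N$ such that, for every set $I$ with at least $N$ elements, every probability vector on a subset of $W_k$ is within $\eps_k$ in $\ell^1$-norm of the image of the uniform distribution on $I$ under some map onto that subset. Choose $n'=n_{k+1}>n_k$ so large that Lemma \ref{l:decompose} applies to $(n_k,F_k,\delta)$, and that $|I(a',a)|\ge N$ for all $a'\in V_{n'}$ and $a\in V_{n_k}$.

Apply Lemma \ref{l:LL} to $F_k\cup\{m_{a'}\colon a'\in V_{n'}\}$ with error $\delta/|V_{n'}|$, obtaining $(r_j,g_j)_{j\in J}$. For each $j$, let $(q_{a',j})_{a'}$ be the family given by Lemma \ref{l:decompose} for the point $r_j$. Set $W_{k+1}=V_{n'}\times J$ and, for $w'=(a',j)$,
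\[
\bar w'=a',\qquad q_{w'}=q_{a',j},\qquad e_{w'}=m_{a'}(r_j)\,g_j.
\]
These functions sum to $1$, and \eqref{e:A} holds at stage $k+1$ by the choice of $(r_j,g_j)$. For $f\in F_k$ we have
\[
\sum_{w'}f(q_{w'})e_{w'}=\sum_j\Big(\sum_{a'}m_{a'}(r_j)f(q_{a',j})\Big)g_j.
\]
By \eqref{e:barycenter} this is within $\delta$ of $\sum_jf(r_j)g_j$, which is within $\delta$ of $f$. This proves \eqref{e:B}.

It remains to define $\sigma_{w'}$. Fix $w'$ with $\bar w'=a'$, and for $a\in V_{n_k}$ let $t_a=\sum_{\bar w=a}e_w(q_{w'})$. By \eqref{e:A} and \eqref{e:admissible},
\[
\sum_a|t_a-c(a',a)|\le\eps_k+\delta\le2\eps_k.
\]
Pick a probability vector $\theta_a$ on $\{w\in W_k\colon\bar w=a\}$ such that $e_w(q_{w'})=t_a\theta_a(w)$. Let $\sigma_{w'}$ map $I(a',a)$ onto this set, with a distribution $\theta'_a$ which is within $\eps_k$ of $\theta_a$. Then $c(w',w)=c(a',a)\theta'_a(w)$ when $\bar w=a$, so the left side of \eqref{e:C} is at most
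\[
\sum_a\big(c(a',a)\,\eps_k+|c(a',a)-t_a|\big)\le3\eps_k.\qedhere
\]
\end{proof}

We turn these data into a system. Given $y\in Y$, call \emph{$k$-tiles of $y$} the subsets $S_ah$ of $G$, where $a\in V_{n_k}$ and $hy\in B_a$; they partition $G$. A \emph{labelling} of $y$ assigns to each $k$-tile $S_ah$, for every $k$, a label $w\in W_k$ with $\bar w=a$, subject to one rule: if a $(k+1)$-tile $S_{a'}h$ has label $w'$, then for $g\in I(a',a)$ the $k$-tile $S_agh$ has label $\sigma_{w'}(g)$. We code a labelling by the maps $\lambda_k\colon G\to W_k$, where $\lambda_k(g)$ is the label of the $k$-tile containing $g$.

Let $\widetilde X\subseteq Y\times\prod_kW_k^G$ be the set of all pairs $(y,\lambda)$ such that $\lambda$ is a labelling of $y$. It is compact, and it is invariant under the action
\[
g\cdot(y,\lambda)=(gy,\lambda'),\qquad\lambda'_k(h)=\lambda_k(hg).
\]
One can label the $k$-tiles of any $y$ and deduce the labels of the lower stages, so $\widetilde X$ is nonempty by compactness. For $w\in W_k$ put
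\[
\widetilde B_w=\{(y,\lambda)\in\widetilde X\colon y\in B_{\bar w},\ \lambda_k(1_G)=w\},\qquad\widetilde T_w=S_{\bar w}\widetilde B_w.
\]
The clopen levels $s\widetilde B_w$, for $w\in W_k$ and $s\in S_{\bar w}$, partition $\widetilde X$. Since each $\sigma_{w'}$ is onto, \emph{every orbit of $\widetilde X$ meets every $\widetilde B_w$}.

Let $\Theta_k$ be the simplex of probability vectors on $W_k$. Define $P_k\colon\Theta_{k+1}\to\Theta_k$ by $(P_k\theta)(w)=\sum_{w'}\theta(w')c(w',w)$; it does not increase $\ell^1$-distances. Let $\Theta$ be the inverse limit of the $\Theta_k$ along these maps.

\begin{lemma}\label{l:system}
There is a minimal subset $X\subseteq\widetilde X$ which has full measure for every invariant measure on $\widetilde X$. Moreover, $\mu\mapsto\big((\mu(\widetilde T_w))_{w\in W_k}\big)_k$ is an affine homeomorphism from $M(X)$ onto $\Theta$.
\end{lemma}

\begin{proof}
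For a finite set $K\ni1_G$, say that a level $s\widetilde B_w$ of stage $k$ is \emph{$K$-interior} if $Ks\subseteq S_{\bar w}$. For its points, this means that $K$ lies in the $k$-tile containing $1_G$. We make two observations.

First, since the shapes become more and more invariant, the total measure of the levels of stage $k$ which are not $K$-interior tends to $0$, for every invariant measure.

Second, on a $K$-interior level of stage $k$, the restrictions $\lambda_j|_K$ for $j\le k$ are constant, and so is the level of $\mcC_{n_k}$ containing $y$. Hence for every clopen $U\subseteq\widetilde X$ there is $K$ such that, for all large $k$, each $K$-interior level of stage $k$ is either contained in $U$ or disjoint from it.

Let $X'$ be the invariant set of all points for which every finite subset of $G$ is contained in some tile, and let $X$ be its closure. By the first observation, $X'$ has full measure for every invariant measure; in particular it is nonempty, as $G$ is amenable. If a clopen set $U$ meets $X$ then it meets $X'$, so it contains a level by the second observation, and thus it meets every orbit. Therefore $X$ is minimal.

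The map in the statement is continuous and affine, and takes values in $\Theta$ for the same reason as in \eqref{e:masses}. By the two observations, the numbers $\mu(\widetilde T_w)$ determine $\mu(U)$ for every clopen $U$, so it is injective. Given $(\theta_k)\in\Theta$, choose points $x_w\in\widetilde B_w$ and consider the measures
\[
\mu_k=\sum_{w\in W_k}\frac{\theta_k(w)}{|S_{\bar w}|}\sum_{s\in S_{\bar w}}\delta_{sx_w}.
\]
We have $\mu_k(\widetilde T_w)=\theta_j(w)$ whenever $w\in W_j$ and $j\le k$. Any cluster point of $(\mu_k)$ is invariant and is mapped to $(\theta_k)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:relative}]
Let $X$ be given by Lemma \ref{l:system}, and let $\pi\colon X\to Y$ be the first projection. It is onto as $Y$ is minimal, and the action on $X$ is free because it is free on $Y$. Being infinite, minimal, metrizable and zero-dimensional, $X$ is a Cantor space. We identify $M(X)$ with $\Theta$.

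For $q\in L$ let $e^k(q)=(e_w(q))_{w\in W_k}\in\Theta_k$. By \eqref{e:C}, the vector $P_ke^{k+1}(q)$ is within $3\eps_k$ of $\sum_{w'}e_{w'}(q)\,e^k(q_{w'})$ in $\ell^1$-norm. By \eqref{e:B}, the latter is within $\eps_k$ of $e^k(q)$. It follows that the limit
\[
\Psi_k(q)=\lim_{j\to\infty}P_k\cdots P_{j-1}e^j(q)
\]
exists, uniformly in $q$, and satisfies
\begin{equation}\label{e:close}
\|\Psi_k(q)-e^k(q)\|_1\le8\eps_k.
\end{equation}
As $P_k\Psi_{k+1}=\Psi_k$, we obtain a continuous affine map $\Psi=(\Psi_k)_k\colon L\to\Theta$.

By \eqref{e:B} and \eqref{e:close}, for every $i$ we have
\[
f_i(q)=\lim_{k\to\infty}\sum_{w\in W_k}\Psi_k(q)(w)\,f_i(q_w).
\]
Since the $f_i$ separate points, $\Psi$ is injective.

To see that it is onto, fix $\theta=(\theta_k)\in\Theta$ and put $z_k=\sum_{w'\in W_{k+1}}\theta_{k+1}(w')q_{w'}\in L$. By \eqref{e:C}, $\|e^k(z_k)-\theta_k\|_1\le3\eps_k$, so $\|\Psi_k(z_k)-\theta_k\|_1\le11\eps_k$. Applying the maps $P_j$, we get $\|\Psi_j(z_k)-\theta_j\|_1\le11\eps_k$ for all $j\le k$. Thus $\Psi(z)=\theta$ for any cluster point $z$ of $(z_k)$.

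Finally, \eqref{e:A} and \eqref{e:close} give
\[
\sum_{a\in V_{n_k}}\big|\pi_*\Psi(q)(T_a)-p(q)(T_a)\big|\le9\eps_k.
\]
Both measures are invariant, so they differ by at most $9\eps_k$ on any union of levels of $\mcC_{n_k}$. Every clopen subset of $Y$ is such a union for all large $k$, hence $\pi_*\Psi(q)=p(q)$.
\end{proof}

\section{Simplices of weight $\aleph_1$}\label{s:aleph1}

Let $Q$ be a nonempty Choquet simplex with countable envelopes. For each $f\in A(Q)$, fix a countable set $H(f)$ as in the definition.

\begin{defn}
A countable $\Q$-vector subspace $D$ of $A(Q)$ is \emph{good} if it contains $1$, has the interpolation property, and contains $H(f)$ for every $f\in D$.
\end{defn}

We may take $H(c)=\{|c|\}$ for constant functions $c$, so that the rational constants form a good subspace. The union of an increasing sequence of good subspaces is good. Every countable subset of $A(Q)$ is contained in a good subspace: one adds the constant $1$, rational linear combinations, an interpolant for each quadruple $f_1,f_2\le g_1,g_2$, and the sets $H(f)$, and repeats this $\omega$ times.

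For a good subspace $D$, let $r_D\colon Q\to\R^D$ be the evaluation map, and put $Q_D=r_D(Q)$.

\begin{lemma}\label{l:good}
If $D$ is good, then $Q_D$ is a metrizable Choquet simplex and $r_D(\ext Q)=\ext Q_D$. If $D\subseteq D'$ are good, the projection $Q_{D'}\to Q_D$ is onto and maps extreme points to extreme points.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $Q_D$ is the state space of the ordered group $D$ with order unit $1$. The state space of an interpolation group with order unit is a Choquet simplex \cite[Theorem 10.17]{Goo}, and $Q_D$ is metrizable since $D$ is countable.

The preimage of an extreme point of $Q_D$ is a nonempty closed face of $Q$, so it contains an extreme point of $Q$. Conversely, let $x\in\ext Q$, and assume that $r_D(x)=\frac12(r_D(y)+r_D(z))$ with $y,z\in Q$. Fix $f\in D$ and $c\in\Q$. Each $h\in H(f-c)$ belongs to $D$, so
\[
|f(y)-c|+|f(z)-c|\le h(y)+h(z)=2h(x).
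\]
Taking the infimum over $h$, the left side is at most $2|f(x)-c|$. Letting $c$ tend to $f(x)$ gives $f(y)=f(z)=f(x)$. Thus $r_D(x)$ is extreme.

The last assertion follows by lifting an extreme point of $Q_{D'}$ to an extreme point of $Q$.
\end{proof}

The induction needs a starting point.

\begin{lemma}\label{l:start}
There exists a uniquely ergodic, almost finite Cantor system.
\end{lemma}

\begin{proof}
For $G=\Z$ the dyadic odometer will do. For general $G$ we use two results, which play no role elsewhere in the paper.

By Frej and Huczek \cite{FH}, every closed face of the simplex of invariant measures of a free action of $G$ on a zero-dimensional compact metrizable space is affinely homeomorphic to the whole simplex of another such action. Every countable group acts freely on a Cantor space \cite{HM}. Applying the theorem to a face reduced to a point, and passing to a minimal subset, we obtain a uniquely ergodic Cantor system.

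By Glasner and Liu \cite{GL} (see also \cite{ET}), every free minimal action of a countably infinite amenable group on a Cantor space is almost finite.
\end{proof}

We are ready to prove the main theorem. Among its three conditions, (1) trivially implies (2), and (2) implies (3) by Proposition \ref{p:necessary}. What is left is the following statement.

\begin{theorem}\label{t:main}
Let $Q$ be a nonempty Choquet simplex of weight at most $\aleph_1$ with countable envelopes. There is a free minimal action of $G$ on a zero-dimensional compact space $X$ of weight at most $\aleph_1$ such that $M_G(X)$ is affinely homeomorphic to $Q$.
\end{theorem}

\begin{proof}
The space $A(Q)$ has a dense subset $\{f_\alpha\colon\alpha<\omega_1\}$. Choose an increasing chain $(D_\alpha)_{\alpha<\omega_1}$ of good subspaces, where $D_0$ consists of the rational constants, $f_\alpha\in D_{\alpha+1}$, and $D_\lambda=\bigcup_{\alpha<\lambda}D_\alpha$ for limit $\lambda$. Write $Q_\alpha=Q_{D_\alpha}$, and let $r_{\alpha\beta}\colon Q_\beta\to Q_\alpha$ be the projection for $\alpha\le\beta$. By compactness, $Q_\lambda=\varprojlim_{\alpha<\lambda}Q_\alpha$ for limit $\lambda$. Likewise $Q=\varprojlim_{\alpha<\omega_1}Q_\alpha$, since $\bigcup D_\alpha$ separates the points of $Q$.

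We build an inverse system of Cantor systems $X_\alpha$, with factor maps $\pi_{\alpha\beta}\colon X_\beta\to X_\alpha$, and affine homeomorphisms $\Psi_\alpha\colon Q_\alpha\to M(X_\alpha)$ such that
\[
(\pi_{\alpha\beta})_*\circ\Psi_\beta=\Psi_\alpha\circ r_{\alpha\beta}\qquad(\alpha\le\beta<\omega_1).
\]
The simplex $Q_0$ is a point, and we let $X_0$ be given by Lemma \ref{l:start}. Every $X_\alpha$ will be an extension of $X_0$, hence almost finite.

At a successor step, Lemma \ref{l:good} shows that Theorem \ref{t:relative} applies to $Y=X_\alpha$, $L=Q_{\alpha+1}$ and $p=\Psi_\alpha\circ r_{\alpha,\alpha+1}$. It provides $X_{\alpha+1}$, $\pi_{\alpha,\alpha+1}$ and $\Psi_{\alpha+1}$.

At a countable limit ordinal $\lambda$, put $X_\lambda=\varprojlim_{\alpha<\lambda}X_\alpha$. A countable inverse limit of Cantor systems along factor maps is a Cantor system. An invariant measure on an inverse limit is the same thing as a compatible family of invariant measures, so the maps $\Psi_\alpha$ induce the required $\Psi_\lambda$.

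In the end, let $X=\varprojlim_{\alpha<\omega_1}X_\alpha$. This compact space is zero-dimensional and has weight at most $\aleph_1$. The action on it is free and minimal, and
\[
M_G(X)=\varprojlim M(X_\alpha)\cong\varprojlim Q_\alpha=Q.\qedhere
\]
\end{proof}

\section{Larger weights}\label{s:larger}

If $G$ acts minimally on a compact space $X$, an element of $C(X)$ is determined by its values on a single orbit. Hence $|C(X)|\le2^{\aleph_0}$, and $M_G(X)$ has weight at most $2^{\aleph_0}$. Together with Proposition \ref{p:necessary} and Theorem \ref{t:main}, this yields the following.

\begin{theorem}\label{t:CH}
Assume the continuum hypothesis. A nonempty compact convex set is affinely homeomorphic to the set of invariant measures of a minimal action of $G$ on a compact Hausdorff space if and only if it is a Choquet simplex of weight at most $2^{\aleph_0}$ with countable envelopes.
\end{theorem}

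To see that the hypothesis cannot simply be removed, we use the \emph{Cohen model}, obtained by adding $\aleph_2$ Cohen reals to a model of the generalized continuum hypothesis. In this model $2^{\aleph_0}=\aleph_2$. Let $\mathcal R$ be the $\sigma$-algebra on $\omega_2\times\omega_2$ generated by all rectangles $A\times B$.

\begin{theorem}[Kunen \cite{Kun}]\label{t:Kunen}
In the Cohen model, the set $\{(\alpha,\beta)\in\omega_2\times\omega_2\colon\alpha\le\beta\}$ does not belong to $\mathcal R$.
\end{theorem}

\begin{theorem}
Let $Q$ be the simplex of all Radon probability measures on the ordinal interval $[0,\omega_2]$. In the Cohen model, $Q$ has weight $2^{\aleph_0}$ and countable envelopes, but it is not the simplex of invariant measures of any minimal action of $G$.
\end{theorem}

\begin{proof}
The simplex $Q$ has weight $\aleph_2$, and it has countable envelopes by Proposition \ref{p:recognize} since it is a Bauer simplex. Assume that $Q$ is affinely homeomorphic to $M_G(X)$, with $X$ minimal, and identify the two.

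For $\alpha<\omega_2$ the interval $[0,\alpha]$ is clopen, so its measure defines a function $f_\alpha\in A(Q)$. With the notation of Proposition \ref{p:necessary}, pick $\varphi_\alpha\in C(X)$ such that $\|f_\alpha-\widehat{\varphi_\alpha}\|<1/8$. The maximum of $f_\alpha-f_\beta$ is $0$ if $\alpha\le\beta$, and $1$ otherwise. Hence
\[
\alpha\le\beta\iff\max_{\mu\in M_G(X)}\int(\varphi_\alpha-\varphi_\beta)\,d\mu<\frac12\,.
\]

Fix $x_0\in X$. For every $\varphi\in C(X)$ we have
\[
\max_{\mu\in M_G(X)}\int\varphi\,d\mu=\inf_S\ \sup_{g\in G}\ \frac1{|S|}\sum_{s\in S}\varphi(sgx_0),
\]
where $S$ ranges over the finite nonempty subsets of $G$. Indeed, the orbit of $x_0$ is dense, so each supremum dominates the integral of $\varphi$ for any invariant measure. The reverse inequality is obtained by letting $S$ run through a F\o lner sequence and taking a cluster point of the uniform measures on nearly optimal sets $Sgx_0$.

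Put $b_{S,g}(\alpha)=\frac1{|S|}\sum_{s\in S}\varphi_\alpha(sgx_0)$. We have shown that
\[
\{(\alpha,\beta)\colon\alpha\le\beta\}=\bigcup_S\ \bigcup_{c\in\Q,\ c<1/2}\ \bigcap_{g\in G}\{(\alpha,\beta)\colon b_{S,g}(\alpha)-b_{S,g}(\beta)\le c\}.
\]
Each set on the right is the preimage of a closed subset of $\R^2$ under $b_{S,g}\times b_{S,g}$, so it belongs to $\mathcal R$. All unions and intersections are countable, and this contradicts Theorem \ref{t:Kunen}.
\end{proof}

We do not know whether the conclusion of Theorem \ref{t:CH} is consistent with $2^{\aleph_0}>\aleph_1$.

\end{document}
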